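\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem*{lem*}{Lemma}
\theoremstyle{definition}
\newtheorem*{dfn*}{Definition}

\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\mathrm{Re}\,}
\renewcommand{\Im}{\mathrm{Im}\,}
\DeclareMathOperator{\E}{\mathbb{E}}
\let\Pr\relax
\DeclareMathOperator{\Pr}{\mathbb{P}}
\DeclareMathOperator{\tr}{tr}
\newcommand{\SLE}{\mathrm{SLE}}
\newcommand{\Zz}{\mathcal{Z}}

\begin{document}

\title{It is a long lane that has no turning}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $\lambda$-SAW of Kozdron and Lawler is a self-avoiding walk on $\Z^2$
which is rewarded for the random walk loops it touches. It was conjectured
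that for every $\lambda\ge-1/2$ the critical model converges to the
$\SLE_\kappa$ of central charge $-2\lambda$. We disprove this for all
sufficiently large $\lambda$. The critical walk is ballistic, and whatever the
fugacity, every scaling limit has dimension $1$ or $2$. A walk of fixed length
chooses one of the four lattice directions and stays close to it.
\end{abstract}

\section{Introduction}

The lattice models known to converge to Schramm-Loewner Evolution ($\SLE$)
\cite{S00} account for only some values of the parameter $\kappa$. Kozdron and
Lawler \cite[\S 6]{KL07} proposed a single family of measures on self-avoiding
walks which should produce every $\SLE_\kappa$ with $0<\kappa\le4$. The law of
$\SLE$ reacts to a change of domain through the Brownian loop measure, and
their idea was to build the discrete form of this rule into the weights.

Here is their model. The random walk loop measure gives mass $4^{-k}/k$ to
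each rooted nearest-neighbor loop of $k>0$ steps in $\Z^2=\Z+i\Z$. For a
finite $\Lambda\subset\Z^2$ and a path $\omega$, let $m_\Lambda(\omega)$ be
the mass of the loops which stay in $\Lambda$ and share a vertex with
$\omega$. Let $|\omega|$ be the number of steps of $\omega$.

\begin{dfn*}[$\lambda$-SAW in a domain]
Let $D\subset\C$ be a bounded domain with $\pm1\in\overline D$, let
$D_N=ND\cap\Z^2$, and let $\beta,\lambda\in\R$. Give each self-avoiding walk
$\omega$ from $-N$ to $N$ whose other vertices lie in $D_N$ the weight
\[
\exp\big(-\beta|\omega|+\lambda\, m_{D_N}(\omega)\big).
\]
The partition function $\Zz_N(\beta)$ is the sum of these weights, and the
$\lambda$-SAW is a walk chosen with probability proportional to its weight.
\end{dfn*}

The conjecture of \cite{KL07}, restated in \cite[\S 2]{L11} and
\cite[\S 1.1]{KL13}, is that for every $\lambda\ge-1/2$ there is a critical
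$\beta$ at which $\Zz_N(\beta)$ behaves like a power of $N$ and $\omega/N$
converges to $\SLE_\kappa$, where $\kappa\in(0,4]$ solves
\[
\lambda=\frac{(6-\kappa)(8-3\kappa)}{4\kappa}.
\]
For $\lambda=1$ the critical model is loop-erased random walk, and convergence
to $\SLE_2$ is a theorem \cite{LSW04,Z08}. For $\lambda=0$ it is the usual
self-avoiding walk, which is expected to converge to $\SLE_{8/3}$. It is known
at least not to be ballistic, by a theorem of Duminil-Copin and Hammond
\cite{DH13} (see \cite{APPP26} for a quantitative version). Kennedy and Lawler
\cite{KL13} pointed out that the lattice should survive in the limit through
local factors at boundary endpoints, but these do not affect the law of the
curve when the endpoints are fixed. We know of no previous result for
$\lambda>1$, which is the range $\kappa<2$.

We show that the conjecture fails for large $\lambda$, and that no choice of
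$\beta$ repairs it. Let $\Delta=\set{x+iy:|x|+|y|<1}$. In the following
theorem each endpoint may be inside $D$ or on its boundary, so the chordal,
radial and interior versions of the model are all covered.

\begin{thm}\label{thm:main}
There is a $\lambda_0<\infty$ such that for every $\lambda\ge\lambda_0$ there
is a number $\beta_c=\beta_c(\lambda)$ with the following properties. Let $D$
be a bounded domain containing $\Delta$.
\begin{enumerate}
\item There is an $A=A(D)$ such that if $\beta\ge\beta_c$, then
$\Pr[|\omega|\le AN]\to1$ as $N\to\infty$.
\item If $\beta<\beta_c$, then $\Pr[|\omega|\ge\eta N^2]\to1$ for some
$\eta>0$.
\item For large $N$ we have $N^{-A\lambda}\le\Zz_N(\beta_c)\le N^{A\lambda}$.
For $\beta\ne\beta_c$ the partition function decays or grows at least
exponentially.
\end{enumerate}
Consequently, for every $\beta$, any subsequential limit in law of $\omega/N$
in the Hausdorff metric has dimension $1$ or $2$ almost surely. In particular
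it is not $\SLE_\kappa$ for any $0<\kappa<8$.
\end{thm}

What the walk does instead is best seen when the far endpoint is free. If
$\omega=(\omega_0,\dots,\omega_n)$ is self-avoiding, let $\log F(\omega)$ be
the mass of the loops in $\Z^2$ which meet $\omega$ but not $\omega_0$. The
loops through $\omega_0$, which have infinite mass, are the same for all walks
with this starting point.

\begin{dfn*}[$\lambda$-SAW of length $n$]
Let $Z_n=\sum F(\omega)^\lambda$, the sum being over the $n$-step
self-avoiding walks from $0$. The $\lambda$-SAW of length $n$ is equal to
$\omega$ with probability $F(\omega)^\lambda/Z_n$.
\end{dfn*}

\begin{thm}\label{thm:free}
There are universal constants $C,c>0$ such that if $0<\eps<1$ and
$\lambda\ge C/\eps$, then for every $n$ the $\lambda$-SAW of length $n$
satisfies
\begin{align*}
\Pr\big[\exists\,\zeta\in\set{\pm1,\pm i}\ \forall k\le n:\
|\omega_k-k\zeta|\le\eps k\big]&\ge1-8e^{-c\eps\lambda},\\
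\Pr\big[\exists\,\zeta\in\set{\pm1,\pm i}\ \forall k\le n:\
|\omega_k-k\zeta|\le\eps n\big]&\ge1-16(\eps n/5)^{-c\eps\lambda}.
\end{align*}
\end{thm}

Thus for a fixed large $\lambda$ even rotational invariance is lost as
$n\to\infty$.

Our starting point is the work of Kozma and Yadin \cite{KY10} on another
extension of loop-erased random walk, the Laplacian-$\alpha$ walk. They showed
that at $\alpha=\infty$, where that process is essentially deterministic, it
runs along an axis and ignores its target. Their tool is a coupling of two
random walks by reflection in a lattice diagonal, which shows that going
straight is preferred to turning by a definite margin. We use the same
coupling to compare whole paths. The simplest instance is the following
statement, which one may think of as the case $\lambda=\infty$.

\begin{lem*}
Among self-avoiding walks of $n$ steps, a straight one maximizes $F$.
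\end{lem*}

\begin{proof}[Proof sketch]
The reflection coupling shows that the potential kernel $a(x+iy)$ increases
with $|x+y|$ when $x-y$ is fixed, and vice versa. So straightening the walk
increases all the numbers $a(\omega_j-\omega_k)$ simultaneously. Now $\log F$
is a concave function of these numbers, being the logarithm of a determinant,
and its partial derivatives at the straight walk are hitting probabilities,
hence non-negative. (Lemmas \ref{lem:mirror} and \ref{lem:det} supply the
details.)
\end{proof}

For finite $\lambda$ we must also compete with entropy. A small kink costs a
bounded amount, so kinks should have positive density, and we cannot afford to
straighten all of them. We therefore cut the walk into nearly monotone pieces,
and reflect in a diagonal those pieces that point backwards, kinks included.
The main lemma says that the margin in the reflection coupling is collected
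once for every dyadic scale of every turn so removed. A turn with arms of
length $\ell$ thus costs a factor $\ell^{-c\lambda}$, and for large $\lambda$
this outweighs the number of places to put it.

\subsection{Generalizations and speculations}

The assumption $D\supset\Delta$ serves only to bound the partition function
from below, and should not be essential. The square lattice is used more
seriously: its two diagonal coordinates can be reflected independently of one
another. We expect similar theorems on other periodic lattices, but do not
prove them.

Theorem \ref{thm:free} confines the walk to a cone of opening $O(1/\lambda)$.
Presumably the limit is exactly a segment on an axis, and the critical limit
in a domain is a polygonal line with sides parallel to the axes. We have not
shown this either.

We made no effort to estimate $\lambda_0$, and our results say nothing against
the conjecture for moderate $\lambda$. The corner term in the determinant of
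the continuous Laplacian \cite{CP88} suggests that the true cost of a right
angle is $\ell^{-\lambda/18}$. This is summable only for $\lambda>18$, so one
may guess that the walk locks to the lattice at a value of $\lambda$ no
smaller than about this. It would be interesting to know whether there is a
single transition, with $\SLE$ on one side of it.

\subsection{Acknowledgements}

Besides \cite{KY10}, the proof has several debts. Unfolding a self-avoiding
walk by reflections goes back to Hammersley and Welsh \cite{HW62}. The contest
between a logarithmic cost and a logarithmic entropy, and the counting by
scales in Lemma \ref{lem:count}, are modelled on the Peierls argument of
Fr\"ohlich and Spencer \cite{FS82} for the Ising chain with $1/r^2$
interaction. Procacci, Sanchis and Scoppola \cite{PSS08} obtained a ballistic
phase for a planar walk with an explicit long-range pair interaction by
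viewing its diagonal coordinates as two Ising chains. For $\lambda=0$, the
space-filling behavior of the supercritical walk is due to Duminil-Copin,
Kozma and Yadin \cite{DKY14}.

\section{Proof}

\subsection*{Notation.}
The letters $c$ and $C$ stand for positive constants which may change from
line to line, unless they are numbered. They are universal, except that in the
proof of Theorem \ref{thm:main} they may depend on $D$. They never depend on
$\lambda$.

The diagonal coordinates of $z\in\Z^2$ are $U(z)=\Re z+\Im z$ and
$V(z)=\Re z-\Im z$. For a path $\omega$ we write $U_k=U(\omega_k)$ and
$V_k=V(\omega_k)$. A nearest-neighbor path with a given starting point is the
same thing as a pair of sequences $U,V$ with increments $\pm1$. Complex
conjugation exchanges $U$ and $V$.

Let $(X_t)$ be simple random walk, with law $\Pr_z$ when started at $z$, and
let $T(H)$ be the hitting time of a set $H$. Let $G_\Lambda(x,y)$ be the
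expected number of visits to $y$, starting from $x$, before leaving $\Lambda$.
Let $B(z,r)=\set{y\in\Z^2:|y-z|<r}$. We use the following standard facts, for
which see \cite[Chapters 4, 6 and 9]{LL10}.

The potential kernel $a(z)=\sum_{t\ge0}(\Pr_0[X_t=0]-\Pr_z[X_t=0])$ satisfies
\begin{gather}
\tfrac14\sum_{y\sim z}a(y)-a(z)=\mathbf 1_{\set{z=0}},\qquad
a(z)=\tfrac2\pi\log|z|+\mathrm{const}+O(|z|^{-2}),\label{eq:a}\\
G_{\Z^2\setminus\set0}(x,y)=a(x)+a(y)-a(x-y).\label{eq:Ga}
\end{gather}
For an $n$-step self-avoiding walk $\omega$ and a finite $\Lambda$,
\begin{equation}\label{eq:prod}
e^{m_\Lambda(\omega)}=\prod_{k:\,\omega_k\in\Lambda}
G_{\Lambda\setminus\omega[0,k-1]}(\omega_k,\omega_k),\qquad
F(\omega)=\prod_{k=1}^nG_{\Z^2\setminus\omega[0,k-1]}(\omega_k,\omega_k).
\end{equation}
The second formula follows from the first by letting $\Lambda$ increase to
$\Z^2\setminus\set{\omega_0}$. Each factor of $F$ lies in $[1,4]$, since
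$\omega_k$ is a neighbor of $\omega_{k-1}$. Since $G_\Lambda$ increases with
$\Lambda$, if $\omega$ is cut into two walks $\omega^1,\omega^2$ then
\begin{equation}\label{eq:sub}
F(\omega)\le F(\omega^1)F(\omega^2).
\end{equation}

The first lemma is the reflection coupling.

\begin{lem}\label{lem:mirror}
Let $z,z'\in\Z^2$ satisfy $V(z)=V(z')$ and $|U(z)|\le|U(z')|$. Then
$a(z)\le a(z')$, with equality if and only if $|U(z)|=|U(z')|$. Moreover,
there is a universal $c_1>0$ such that
\[
|U(z')|-|U(z)|>|z'|/20\quad\text{implies}\quad a(z')-a(z)\ge c_1 .
\]
\end{lem}

\begin{proof}
Changing the sign of $U$ is a symmetry of $\Z^2$ which fixes $0$. So we may
assume that $0\le U(z)<U(z')$. Both numbers have the parity of $V(z)$, hence
their average $h$ is a positive integer. Reflection in the diagonal
$\set{U=h}$ preserves the lattice and exchanges $z$ and $z'$.

Run random walks from $z$ and $z'$ as mirror images until they reach this
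diagonal, and together from then on. Before they meet, the second walk is in
$\set{U>h}$ and does not visit $0$. Therefore
\[
a(z')-a(z)=\sum_{t\ge0}\big(\Pr_z[X_t=0]-\Pr_{z'}[X_t=0]\big)
=G_{\set{U<h}}(z,0)>0 .
\]
For the last claim, note that $2|z|^2=U(z)^2+V(z)^2$, so the hypothesis gives
$|z|^2\le(1-\frac1{800})|z'|^2$. By \eqref{eq:a}, the difference $a(z')-a(z)$
is then bounded away from $0$ once $|z'|$ is large. Finitely many pairs
remain, and for each of them the difference is positive.
\end{proof}

To pass from $a$ to $F$ we need some linear algebra. For an $n$-step
self-avoiding walk $\omega$, and for vectors $u,v\in\R^{\set{0,\dots,n}}$ whose
coordinates sum to zero, let
\[
Q(u,v)=-\sum_{j,k=0}^nu_jv_k\,a(\omega_j-\omega_k),\qquad Q(u)=Q(u,u).
\]
The same form for a second walk $\omega'$ is denoted by $Q'$.

\begin{lem}\label{lem:det}
Let $\omega,\omega'$ be $n$-step self-avoiding walks such that
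\begin{equation}\label{eq:expand}
a(\omega_j-\omega_k)\le a(\omega'_j-\omega'_k)\qquad\text{for all }j,k.
\end{equation}
Let $b,B>0$ and $K\ge0$, and let $u^1,\dots,u^K$ be vectors of sum zero such
that
\begin{align}
Q'(u^k)-Q(u^k)&\ge b&&\text{for all }k,\label{eq:gain}\\
\sum_{k=1}^KQ'(u^k,v)^2&\le B\,Q'(v)&&\text{for all $v$ of sum zero.}
\label{eq:bessel}
\end{align}
Then $\log F(\omega')-\log F(\omega)\ge b^2K/(2B^2)$.
\end{lem}

\begin{proof}
Let $\Gamma_{jk}=G_{\Z^2\setminus\set{\omega_0}}(\omega_j,\omega_k)$, which is
zero if $j=0$ or $k=0$. Let $\Gamma$ be the positive definite matrix
$(\Gamma_{jk})_{1\le j,k\le n}$, and define $\Gamma'$ likewise. By
\eqref{eq:Ga}, $\Gamma$ is the matrix of $Q$ in the coordinates
$u_1,\dots,u_n$. The identity
\[
G_{\Lambda\setminus\set z}(x,y)=G_\Lambda(x,y)-
\frac{G_\Lambda(x,z)G_\Lambda(z,y)}{G_\Lambda(z,z)}
\]
shows that the factors of $F$ in \eqref{eq:prod} are the pivots in the
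Gaussian elimination of $\Gamma$. So $F(\omega)=\det\Gamma$.

Let $p(j,k)$ be the probability that the first return to $\omega'$ of a random
walk from $\omega'_j$ is at $\omega'_k$. The matrix $p$ is symmetric, and by
recurrence it is stochastic. As $\Gamma'$ is the Green function of this chain
killed at $0$, its inverse is the restriction of $I-p$ to $\set{1,\dots,n}$.
Hence
\[
\tr(\Gamma'^{-1}\Gamma)
=\frac12\sum_{j,k=0}^np(j,k)(\Gamma_{jj}+\Gamma_{kk}-2\Gamma_{jk})
=\sum_{j,k=0}^np(j,k)\,a(\omega_j-\omega_k).
\]
The same computation applies with $\Gamma'$ in place of $\Gamma$, so
\eqref{eq:expand} gives
$\tr(\Gamma'^{-1}\Gamma)\le\tr(\Gamma'^{-1}\Gamma')=n$.

Take a basis $v^1,\dots,v^n$ of the vectors of sum zero which is orthonormal
for $Q'$ and orthogonal for $Q$. The numbers $\mu_l=Q(v^l)>0$ are the
eigenvalues of $\Gamma'^{-1}\Gamma$, so $\sum_l(1-\mu_l)\ge0$. Using
$-\log\mu\ge1-\mu+\frac12(1-\mu)_+^2$ we get
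\begin{equation}\label{eq:HS}
\log F(\omega')-\log F(\omega)=-\sum_l\log\mu_l\ge\frac12\sum_l(1-\mu_l)_+^2 .
\end{equation}
Let $s_l=\sum_kQ'(u^k,v^l)^2$. By \eqref{eq:bessel} with $v=v^l$ we have
$s_l\le B$, and with $v=u^k$ we have $Q'(u^k)\le B$. Thus
$\sum_ls_l=\sum_kQ'(u^k)\le BK$ and $\sum_ls_l^2\le B^2K$. Summing
\eqref{eq:gain} over $k$,
\[
bK\le\sum_l(1-\mu_l)s_l\le B\sqrt K\,\Big(\sum_l(1-\mu_l)_+^2\Big)^{1/2}.
\]
Together with \eqref{eq:HS} this is the claim.
\end{proof}

Next we decide where to cut the walk. This is done for each diagonal
coordinate separately. Fix $0<\delta\le1/40$, and let $Y_0,\dots,Y_n$ be a
sequence with increments $\pm1$. An interval of times $[s,t]$ of length
$\ell=t-s\ge1$ is a \emph{run of sign} $\sigma\in\set{\pm1}$ if, with $w[j,k]$
denoting the number of increments equal to $-\sigma$ between times $j$ and
$k$,
\begin{gather}
w[s,k]\le2\delta(k-s)\quad\text{and}\quad w[k,t]\le2\delta(t-k)
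\qquad\text{for all }s\le k\le t,\label{eq:R1}\\
w[s,t]\le\delta(\ell-\ell^{3/4}).\label{eq:R2}
\end{gather}
A single step is always a run. By \eqref{eq:R1}, on a run we have
\begin{equation}\label{eq:cone}
\sigma(Y_k-Y_s)\ge\tfrac12(k-s),\qquad\sigma(Y_t-Y_k)\ge\tfrac12(t-k).
\end{equation}
The term $\ell^{3/4}$ in \eqref{eq:R2} is there to let two runs absorb a short
interval between them.

\begin{lem}\label{lem:merge}
Let $[s,t]$ and $[s',t']$ be runs of the same sign and of lengths $\ell,\ell'$.
If $0\le s'-t\le\frac\delta4\min(\ell,\ell')^{3/4}$, then $[s,t']$ is a run of
that sign.
\end{lem}

\begin{proof}
Let $d=s'-t$. By concavity,
\[
\ell^{3/4}+\ell'^{3/4}-(\ell+\ell')^{3/4}
\ge(2-2^{3/4})\min(\ell,\ell')^{3/4}\ge d/\delta .
\]
Hence $w[s,t']\le w[s,t]+d+w[s',t']\le\delta(\ell+\ell'-(\ell+\ell')^{3/4})$.
This gives \eqref{eq:R2}, because $x-x^{3/4}$ increases for $x\ge1$. For
$t<k\le t'$, since $d\le\delta\ell$,
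\[
w[s,k]\le\delta\ell+d+2\delta(k-s')_+\le2\delta(k-s).
\]
The other half of \eqref{eq:R1} is symmetric.
\end{proof}

Partition $[0,n]$ into as few runs as possible, breaking ties by a fixed rule
that depends only on $Y$. From now on ``the runs of $Y$'' are these. Denote
them by $[t_{p-1},t_p]$, $1\le p\le\nu$, with lengths $\ell_p$ and signs
$\sigma_p$. By Lemma \ref{lem:merge} and minimality,
\begin{equation}\label{eq:sep}
p<q\text{ and }\sigma_p=\sigma_q\quad\text{imply}\quad
t_{q-1}-t_p>\tfrac\delta4\min(\ell_p,\ell_q)^{3/4}.
\end{equation}
In particular the signs alternate. Let $p^*$ be the index of a longest run and
put
\[
S(Y)=\sum_{p\ne p^*}\big(1+\lfloor\log_2\ell_p\rfloor\big).
\]
This is roughly the number of bits needed to describe the partition, given
$n$.

For $r\in\set{1,2,4,\dots}$, a \emph{turn at scale} $r$ is a pair $p<q$ with
\[
\sigma_p=-\sigma_q,\qquad\ell_p,\ell_q\ge r,\qquad t_{q-1}-t_p<r .
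\]
Note that $q$ must then be the first run after $p$ of length at least $r$. Let
$K_j$ be the number of turns at scale $2^j$ and let $K(Y)=\sum_{j\ge0}K_j$. A
pair is counted once for each scale at which it is a turn.

\begin{lem}\label{lem:count}
$K(Y)\ge c\delta S(Y)$.
\end{lem}

\begin{proof}
Call a pair $p<q$ a $j$-gap if these runs are consecutive among the runs of
length at least $2^j$, and let $g_j$ be the number of $j$-gaps. The sequence
$g_j$ is non-increasing and its sum is $S=S(Y)$. Since signs alternate,
$g_0=K_0$.

Let $(p,q)$ be a $j$-gap which is not a turn at scale $2^j$. Then
$t_{q-1}-t_p>\frac\delta42^{3j/4}$, by \eqref{eq:sep} if the signs agree and
by the definition of a turn if they do not. Let $j'=\lfloor2j/3\rfloor$. If
some run strictly between $p$ and $q$ has length at least $2^{j'}$, then
$[p,q]$ contains at least two $j'$-gaps. Otherwise there are at least
$\frac\delta42^{j/12}$ runs between $p$ and $q$, and $[p,q]$ contains at least
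that many $0$-gaps. No gap is contained in two different $j$-gaps, so
\[
g_j\le K_j+\tfrac12\,g_{\lfloor2j/3\rfloor}+\tfrac4\delta\,2^{-j/12}g_0 .
\]
By monotonicity,
\[
\sum_{j\ge0}g_{\lfloor2j/3\rfloor}=2g_0+g_1+2g_2+g_3+\dots
\le\tfrac32S+\tfrac12g_0 .
\]
Summing over $j$ gives $S\le K(Y)+\frac34S+Cg_0/\delta$, and $g_0\le K(Y)$.
\end{proof}

We can now state the main lemma. Let $\omega=(U,V)$ be a self-avoiding walk.
Let $U'$ start at $U_0$ and have, on the $p$-th run of $U$, the increments of
$U$ multiplied by $\sigma_p$. We call $\omega'=(U',V)$ the \emph{unfolding} of
$\omega$ in $U$. By Lemma \ref{lem:merge}, all of $[0,n]$ is a run of sign
$+1$ for $U'$.

\begin{lem}\label{lem:main}
There is a universal $c_2>0$ such that the unfolding $\omega'$ is self-avoiding
and
\[
F(\omega')\ge e^{2c_2\delta S(U)}F(\omega).
\]
\end{lem}

\begin{proof}
Let $h_p=U'_{t_p}$. By \eqref{eq:cone}, $h_p-h_{p-1}\ge\ell_p/2$, and during
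the $p$-th run $U'$ stays in $[h_{p-1},h_p]$. Hence $U_k=\varphi(U'_k)$ for all
$k$, where $\varphi$ is the continuous function with $\varphi(h_0)=h_0$ and
slope $\sigma_p$ on $[h_{p-1},h_p]$. In particular
$|U_j-U_k|\le|U'_j-U'_k|$ for all $j,k$. As $V$ is unchanged, $\omega'$ is
self-avoiding, and Lemma \ref{lem:mirror} gives \eqref{eq:expand}.

By Lemmas \ref{lem:det} and \ref{lem:count}, it is enough to attach a vector to
each turn at each scale, so that \eqref{eq:gain} and \eqref{eq:bessel} hold
with universal $b$ and $B$.

Let $(p,q)$ be a turn at scale $r$, and let $J$ be the set of integers $s$
with $r/8<s\le\lceil r/4\rceil$. Then $|J|\ge r/8$. The numbers $h_p-h_{p-1}$
and $h_q-h_{q-1}$ are integers no smaller than $r/2$. So for each $s\in J$ we
may choose a time $j_s$ in run $p$ and a time $k_s$ in run $q$ such that
\[
U'_{j_s}=h_p-s,\qquad U'_{k_s}=h_{q-1}+s .
\]
By \eqref{eq:cone}, $t_p-j_s$ and $k_s-t_{q-1}$ are at most $2s\le2r$. Thus
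all these times lie in $[t_p-2r,t_p+3r]$. The vector $u$ of the turn is
defined to be $1/|J|$ at each $j_s$, $-1/|J|$ at each $k_s$, and $0$
elsewhere.

Let us check \eqref{eq:gain}. Two times in the same run contribute equally to
$Q(u)$ and to $Q'(u)$. For $s,s'\in J$ let $z=\omega_{k_{s'}}-\omega_{j_s}$ and
$z'=\omega'_{k_{s'}}-\omega'_{j_s}$. Since $\sigma_p=-\sigma_q$,
\[
|U(z')|=h_{q-1}-h_p+s+s',\qquad|U(z)|\le h_{q-1}-h_p+|s-s'| .
\]
The difference is at least $2\min(s,s')>r/4$, while $|z'|\le5r$. By Lemma
\ref{lem:mirror}, $a(z')-a(z)\ge c_1$. Averaging over $s$ and $s'$ gives
$Q'(u)-Q(u)\ge2c_1$.

For \eqref{eq:bessel} we join $\omega'_{j_s}$ to $\omega'_{k_s}$ by a lattice
path $\pi_s$, which is allowed to cross $\omega'$. In this part of the proof
we use the coordinates $(U,V)$ and the maximum norm in these coordinates. Put
$y_s=V_{t_p}+4r+s$, and take the polygonal line with three sides through
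\[
(h_p-s,V_{j_s}),\quad(h_p-s,y_s),\quad(h_{q-1}+s,y_s),\quad
(h_{q-1}+s,V_{k_s}).
\]
Let $\pi_s$ be a simple lattice path with the same endpoints which stays
within distance $1$ of this line. It has at most $Cr$ edges.

We claim that each vertex lies on at most $C$ of these paths, counting all
scales, all turns and all $s$. Let $\rho(z)$ be $1$ plus the distance from $z$
to the set of points $\omega'_{t_l}$, $0\le l\le\nu$. On a path of scale $r$,
\begin{equation}\label{eq:whitney}
r/8\le\rho(z)\le Cr .
\end{equation}
The upper bound holds because the path is within $Cr$ of $\omega'_{t_p}$. The
lower bound is trivial for $r<8$, so let $r\ge8$, in which case $r/8<s\le r/4$.
On the first and third sides of the polygonal line, $U$ differs from every
$h_l$ by at least $r/8$. On the second side, $U$ differs from $h_l$ by at least
$r/4$ if $l<p$ or $l\ge q$, while $V$ exceeds $V_{t_l}$ by at least $3r$ if
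$p\le l<q$. This proves \eqref{eq:whitney}.

By \eqref{eq:whitney}, a vertex $z$ is used by boundedly many scales. At scale
$r$, different turns have different $p$, and their values of $h_p$ are at
least $r/2$ apart. A turn which uses $z$ has $|h_p-U(z)|\le Cr$, so there are
boundedly many such turns. Finally, within one turn, corresponding sides for
different $s$ lie on parallel lines at least $1$ apart, so $z$ is used by
boundedly many $s$. This proves the claim.

Now let $v$ have sum zero and put $f(z)=-\sum_kv_k\,a(z-\omega'_k)$, so that
$Q'(u,v)=\sum_ju_jf(\omega'_j)$. By \eqref{eq:a}, $f(z)=O(|z|^{-1})$, and its
difference $\nabla f$ along an edge at $z$ is $O(|z|^{-2})$. We may therefore
sum by parts, and \eqref{eq:a} gives
\[
\sum_e(\nabla f(e))^2=4\sum_kv_kf(\omega'_k)=4Q'(v),
\]
where $e$ ranges over the edges of $\Z^2$. For the vector $u$ of a turn at
scale $r$, two applications of Cauchy-Schwarz give
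\[
Q'(u,v)^2\le\frac1{|J|}\sum_{s\in J}
\big(f(\omega'_{j_s})-f(\omega'_{k_s})\big)^2
\le\frac{Cr}{|J|}\sum_{s\in J}\sum_{e\in\pi_s}(\nabla f(e))^2 .
\]
Here $r/|J|\le8$. Summing over all turns and scales, and using the claim, we
obtain \eqref{eq:bessel} with a universal $B$.
\end{proof}

Call an $n$-step self-avoiding walk \emph{eastbound} if $[0,n]$ is a run of
sign $+1$ for both $U$ and $V$. Let $Z_n^\to$ be the contribution of the
eastbound walks to $Z_n$. The other three choices of signs give disjoint sets
of walks with the same total weight, so $4Z_n^\to\le Z_n$. Put
\[
S(\omega)=S(U)+S(V),\qquad\xi=c_2\delta\lambda .
\]

\begin{lem}\label{lem:peierls}
If $e^{-\xi}\le1/4$ then, summing over the $n$-step self-avoiding walks from
$0$,
\[
Z_n\le\sum_\omega e^{\xi S(\omega)}F(\omega)^\lambda
\le4(1-2e^{-\xi})^{-4}Z_n^\to\le64Z_n^\to .
\]
\end{lem}

\begin{proof}
Let $\theta=e^{-\xi}$. Unfold $\omega$ in $U$, and then unfold the result in
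$V$. Each operation leaves the other coordinate alone, so we reach an
eastbound walk $\omega''$. By Lemma \ref{lem:main} and its image under complex
conjugation,
\[
e^{\xi S(\omega)}F(\omega)^\lambda\le\theta^{S(U)}\theta^{S(V)}
F(\omega'')^\lambda .
\]
One recovers $\omega$ from $\omega''$ given, for each of $U$ and $V$, the
lengths of the runs and the sign of the first. The lengths are in turn
determined by $\nu$, by $p^*$ and by the $\ell_p$ with $p\ne p^*$. Now
\[
\sum_{\ell\ge1}\theta^{1+\lfloor\log_2\ell\rfloor}=\frac\theta{1-2\theta}
\le2\theta ,
\]
so the sum of $\theta^{S}$ over the data for one coordinate is at most
$2\sum_{\nu\ge1}\nu(2\theta)^{\nu-1}=2(1-2\theta)^{-2}$.
\end{proof}

This is all that Theorem \ref{thm:free} requires. For Theorem \ref{thm:main}
we must show that a boundary and a prescribed endpoint cost only a power of
$N$.

Call an $n$-step self-avoiding walk \emph{conical} if both $U$ and $V$ satisfy
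\eqref{eq:cone} on $[0,n]$ with $\sigma=+1$. Eastbound walks are conical.
Apart from its endpoints, a conical walk lies in the tilted rectangle
\[
R(\omega)=\set{z\in\Z^2:U_0<U(z)<U_n,\ V_0<V(z)<V_n}.
\]
Put $F^\circ(\omega)=\exp m_{R(\omega)}(\omega)$. By \eqref{eq:prod},
$F^\circ\le F$. If two conical walks $\omega^1,\omega^2$ are placed end to end,
the result $\omega$ is conical, and the two rectangles are disjoint subsets of
$R(\omega)$. Hence
\begin{equation}\label{eq:super}
F^\circ(\omega)\ge F^\circ(\omega^1)F^\circ(\omega^2).
\end{equation}

\begin{lem}\label{lem:local}
Every conical walk of $n$ steps satisfies $F(\omega)\le(2n)^CF^\circ(\omega)$.
\end{lem}

\begin{proof}
Fix $0<k<n$ and put $z=\omega_k$, $H=\omega[0,k-1]$, $G=G_{\Z^2\setminus H}$
and $r=\min(k,n-k)/4$. We will show that
\begin{equation}\label{eq:Gdiff}
G(z,z)-G_{B(z,r)\setminus H}(z,z)\le C/r .
\end{equation}
By \eqref{eq:cone}, $B(z,r)\subset R(\omega)$. So \eqref{eq:Gdiff} implies that
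the $k$-th factors of $F$ and $F^\circ$ in \eqref{eq:prod} have ratio at most
$1+C/\min(k,n-k)$. The $n$-th factor of $F$ is at most $4$, and the lemma
follows by multiplying.

Since $G(z,z)\le4$, we may assume that $r$ is large. Let $\tau_\rho$ be the
exit time from $B(z,\rho)$. The set $H$ is a path from a neighbor of $z$ to
the point $\omega_0$, and $|z-\omega_0|\ge k/2\ge2r$. For such a set the
discrete Beurling estimate (\cite{K87}, \cite[\S 6.8]{LL10}) states that
\begin{equation}\label{eq:beurling}
\Pr_z[\tau_\rho<T(H)]\le C\rho^{-1/2}\qquad\text{for }\rho\le r .
\end{equation}
Fix $y$ with $r\le|y-z|\le r+1$ and let $M=\sup\set{G(x,y):|x-y|\ge r/4}$,
which is at most $G(y,y)<\infty$. By the strong Markov property, the supremum
may be restricted to $r/4\le|x-y|\le r/4+1$. By the invariance principle, a
random walk from such an $x$ has probability at least $c$ to close a circuit
around $B(z,r/4)$ before time $\tau_{2r}$. In that case it hits $H$. Therefore
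\[
G(x,y)\le G_{B(z,2r)}(x,y)+(1-c)M .
\]
The first term is at most $G_{B(y,4r)}(x,y)$, which is bounded since
$|x-y|\ge r/4$ \cite[\S 6.3]{LL10}. So $M\le C$.

Stopping the walk from $z$ at $\tau_{r/2}$ and using \eqref{eq:beurling}, we
get $G(y,z)=G(z,y)\le Cr^{-1/2}$ for all such $y$. The left side of
\eqref{eq:Gdiff} equals $\E_z[G(X_{\tau_r},z);\,\tau_r<T(H)]$, so a second use
of \eqref{eq:beurling} proves \eqref{eq:Gdiff}.
\end{proof}

In the next lemma and in the proof of Theorem \ref{thm:main} we take
$\delta=1/40$. We fix $\lambda_0\ge1$ so that $e^{-\xi}\le1/4$ for
$\lambda\ge\lambda_0$. By \eqref{eq:sub} the sequence $Z_n$ is
submultiplicative, and we define
\[
\beta_c=\lim_{n\to\infty}\frac1n\log Z_n=\inf_n\frac1n\log Z_n .
\]
Let $W(z)$ be the sum of $e^{-\beta_c|\omega|}F^\circ(\omega)^\lambda$ over
all conical walks from $0$ to $z$.

\begin{lem}\label{lem:crit}
Let $\lambda\ge\lambda_0$. For all $n\ge1$ and $N\ge6$,
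\[
1\le e^{-\beta_cn}Z_n\le(2n)^{C\lambda},\qquad W(2N)\ge N^{-C\lambda}.
\]
\end{lem}

\begin{proof}
The first inequality is immediate from the definition of $\beta_c$. Placing
$j$ eastbound walks end to end, we get from \eqref{eq:super} and Lemma
\ref{lem:local} that $Z_{jn}\ge((2n)^{-C\lambda}Z_n^\to)^j$. Letting
$j\to\infty$ gives $Z_n^\to\le(2n)^{C\lambda}e^{\beta_cn}$, and the second
inequality follows from Lemma \ref{lem:peierls}.

For the last one, let $\omega$ be an eastbound walk of $N$ steps from $0$. Call
a step stray if it is not equal to $+1\in\C$. By \eqref{eq:R2} there are at
most $N/20$ stray steps. Call a time $0<k<N$ good if, in every interval of
times with $k$ as an endpoint, at most a quarter of the steps are stray. At a
good time, both $\omega[0,k]$ and $\omega[k,N]$ are conical.

Consider the times which fail to be good because of an interval to their
right. Take the first such time $k$ and an offending interval $[k,k']$, then
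the first such time in $[k',N]$, and so on. The chosen intervals have no steps
in common, so their total length is at most $4\cdot N/20$, and the intervals
$[k,k')$ cover all the times considered. The same applies on the left. So
there are at least $N-1-2N/5>(N-1)/2$ good times. At these times $\Re\omega_k$
takes distinct values in $\set{1,\dots,N-1}$. By the pigeonhole principle,
these values include $x$ and $N-x$ for some $x$.

Since $Z_N^\to\ge e^{\beta_cN}/64$, there is a single $x$ for which the walks
with this property contribute at least $e^{\beta_cN}/(64N)$ to $Z_N^\to$. Cut
each of them at the good time with real part $x$ and use \eqref{eq:sub}. Apply
Lemma \ref{lem:local} to the first part, and sum over the second part using
the bound on $Z_n$ just proved. The result is
\[
\sum_yW(x+iy)\ge N^{-C\lambda}.
\]
Only $|y|<x$ contribute, so $W(x+iy)\ge N^{-C\lambda}$ for some $y$. In the
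same way $W(N-x+iy')\ge N^{-C\lambda}$ for some $y'$. Finally
$W(\bar z)=W(z)$, and $W(z+z')\ge W(z)W(z')$ by \eqref{eq:super}. Hence
\[
W(2N)\ge W(x+iy)^2\,W(N-x+iy')^2\ge N^{-C\lambda}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:free}]
Take $\delta=\eps/40$, so that $\xi=c_2\eps\lambda/40$. Choose the constant $C$
of the theorem so that $e^{-\xi}\le1/4$.

By \eqref{eq:R1}, at most $4\delta k$ of the first $k$ steps of an eastbound
walk differ from $+1$, so $|\omega_k-k|\le8\delta k\le\eps k$. The other three
choices of signs correspond to the other three values of $\zeta$. By Lemma
\ref{lem:peierls}, the first probability in the theorem is at least
\[
4Z_n^\to/Z_n\ge(1-2e^{-\xi})^4\ge1-8e^{-\xi}.
\]

For a general walk, let $\zeta$ be the step whose coordinates $U(\zeta)$ and
$V(\zeta)$ are the signs of the longest runs of $U$ and of $V$. The other runs
of $U$ have total length at most $2^{S(U)}$, and likewise for $V$. By
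\eqref{eq:R2}, at most $2\delta n+2\cdot2^{S(\omega)}$ steps differ from
$\zeta$. Hence $\max_k|\omega_k-k\zeta|\le\eps n$ unless
$2^{S(\omega)}>\eps n/5$. Lemma \ref{lem:peierls} gives
$\E e^{\xi S(\omega)}\le64Z_n^\to/Z_n\le16$, and Markov's inequality gives the
second bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Throughout, $N$ is large. A conical walk from $-N$ to $N$ has
$R(\omega)=N\Delta\cap\Z^2\subset D_N$, so by Lemma \ref{lem:crit},
\begin{equation}\label{eq:lower}
\Zz_N(\beta_c)\ge W(2N)\ge N^{-C\lambda}.
\end{equation}
In the other direction, $G_{D_N}(z,z)\le C\log N$ for all $z$, so
\eqref{eq:prod} gives
\begin{equation}\label{eq:upper}
e^{m_{D_N}(\omega)}\le NF(\omega).
\end{equation}
All our walks have between $2N$ and $CN^2$ steps. By \eqref{eq:upper} and Lemma
\ref{lem:crit}, $\Zz_N(\beta)\le N^{C\lambda}e^{-2N(\beta-\beta_c)}$ for
$\beta\ge\beta_c$. This proves part 3 for such $\beta$.

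We turn to part 1. By \eqref{eq:cone} there is an $L=L(D)\ge1$ such that, for
any of our walks, every run of $U$ has length at most $LN$. Let $A\ge2L$ and
suppose that $|\omega|=n\ge AN$. The runs of $U$ other than the longest have
total length at least $n/2$. By the concavity of the logarithm,
\[
S(\omega)\ge\sum_{p\ne p^*}\log_2(1+\ell_p)
\ge\frac n2\cdot\frac{\log_2(1+LN)}{LN}\ge\frac A{2L}\log N .
\]
By \eqref{eq:upper} and Lemmas \ref{lem:peierls} and \ref{lem:crit}, the total
weight at $\beta_c$ of the walks with at least $AN$ steps is at most
\[
N^{\lambda-\xi A/(2L)}\sum_{n\le CN^2}64\,e^{-\beta_cn}Z_n^\to
\le N^{(C-cA)\lambda}.
\]
Compare this with \eqref{eq:lower}. If $A=A(D)$ is large enough, then
$\Pr[|\omega|\ge AN]\le N^{-\lambda}$ at $\beta=\beta_c$. Increasing $\beta$
multiplies the weights by a decreasing function of $|\omega|$, which can only
lower this probability. This proves part 1.

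Now let $\beta<\beta_c$. A walk from $0$ to $2M$ has at least $2M$ steps. So by
Lemma \ref{lem:crit} we can fix $M$ such that, summing over the conical walks
from $0$ to $2M$,
\[
\sum_\omega e^{-\beta|\omega|}F^\circ(\omega)^\lambda
\ge e^{2M(\beta_c-\beta)}W(2M)\ge2 .
\]
Take a self-avoiding walk $\pi$ from $-N$ to $N$ through $N\Delta$ which sweeps
the square $[-N/4,N/4]^2$ back and forth in horizontal rows $3M$ apart, and has
at most $CN$ further steps, none of them strictly between the two ends of the
rows. Cut each row into segments of length $2M$ and a shorter remainder. This
gives at least $cN^2/M^2$ segments, which account for all but $CN$ steps of
$\pi$. The open squares having these segments as diagonals are disjoint and
lie in $N\Delta$, and each of them meets $\pi$ only in its own segment.

We may therefore replace each segment by an arbitrary conical walk between its
endpoints, traversed in the appropriate direction. The result is
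self-avoiding, and different choices give different walks. Counting only the
loops which lie in one of the squares, we get
\[
\Zz_N(\beta)\ge e^{-C|\beta|N}\,2^{cN^2/M^2}.
\]
This completes part 3. By \eqref{eq:upper} and $F(\omega)\le4^{|\omega|}$, the
walks with at most $\eta N^2$ steps have total weight at most
$N^\lambda\sum_{n\le\eta N^2}(4^{1+\lambda}e^{|\beta|})^n$. For small $\eta$
this is $o(\Zz_N(\beta))$, which proves part 2.

It remains to deduce the statement about scaling limits. The images of
$A$-Lipschitz maps from $[0,1]$ to $\C$ form a closed set in the Hausdorff
metric, by the Arzel\`a-Ascoli theorem. So for $\beta\ge\beta_c$ any limit is
almost surely such an image. It contains $\pm1$, and therefore has dimension
$1$.

For $\beta<\beta_c$, replace each vertex of $\omega/N$ by the closed square of
side $1/N$ centered at it. This does not change the limit, and with
probability tending to $1$ the resulting set has area at least $\eta$. Area is
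upper semicontinuous in the Hausdorff metric, so any limit has area at least
$\eta$, and dimension $2$.

On the other hand, for $0<\kappa<8$ the trace of $\SLE_\kappa$ almost surely
has dimension $1+\kappa/8$ \cite{B08}, which is neither $1$ nor $2$.
\end{proof}

\end{document}
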